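# Half-spaces are extremal in Talagrand's convexity problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A\subset\mathbb R^n$ have standard Gaussian measure $\Phi(a)\ge 0.523$. We prove that $A+A+A$ contains a convex set of measure at least $\Phi(3a)$. Half-spaces show that this is best possible. Polytopes in $A+A+A$ of measure arbitrarily close to this bound are obtained from a grid and one finite-dimensional concave maximization. With a universal number of summands, or a universal dilation of the triple sum, the corresponding sharp bound holds for every set of measure greater than $1/2$.

## 1. Introduction

Let $\gamma$ be the standard Gaussian measure on $\mathbb R^n$, let $\Phi$ be the normal distribution function, and let $\mathbb B$ be the closed unit ball. Throughout, $G\sim\gamma$ and $\xi\sim N(0,1)$.

Talagrand [T] asked whether a bounded number of Minkowski additions turns every set of large Gaussian measure into one containing a large convex set. He showed that two summands do not suffice, even after a universal dilation.

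### Previous results

* Building on Song [S], Hua, Song and Tudose [HST] answered the question. If $A$ is closed and $\gamma(A)>5/6$, then $4(A+A+A)$ contains a convex set of measure at least $1/2$.
* Mazhar [M] proved that $\gamma(A)>2/3$ gives a convex set of measure at least $1/2$ in $A+A+A$ itself. His main theorem is constructive. For closed $A$ with $\gamma(A)\ge7/8$ and for $\Lambda>1$, it produces a symmetric polytope in $\Lambda(A+A+A)$ of measure at least $p$, for any
$$p<2\Phi\big(\Lambda\,\Phi^{-1}(3/4)\big)-1 .$$
He asks whether a finite construction is possible without dilation.
* Ercan [E] obtained measure greater than $1/2$ in $A_1+A_2+A_3$ when $\sum_j\gamma(A_j)>2$. For symmetric $A$ with $\gamma(A)>2/3$, he obtained measure $0.8226$ with four summands. He also gave dimension-free summand counts for each fixed input measure above $1/2$.

### New results

Put $a_*=1/(8\sqrt5)$, so that $\Phi(a_*)=0.5222\ldots$

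**Theorem 1.** *To every Borel set $A\subset\mathbb R^n$ with $\gamma(A)=\Phi(a)$, where $a_*\le a<\infty$, one can assign an open convex set $K_A$ so that:*

1. *$\gamma(\lambda K_A)\ge\Phi(\lambda a)$ for all $\lambda\ge3$;*
2. *$K_{A_1}+\dots+K_{A_k}\subset A_1+\dots+A_k$ for any $k\ge3$ such sets.*

*Consequently, if $k\ge3$ and $\gamma(A_j)=\Phi(a_j)$ with $a_*\le a_j<\infty$, then $A_1+\dots+A_k$ contains a convex set of measure at least $\Phi(a_1+\dots+a_k)$.*

For parallel half-spaces the whole sum has exactly this measure, so the bound is optimal. It is also the bound that the Ehrhard–Borell inequality gives for the whole sum. Theorem 1 shows that a convex subset already achieves it.

| $\gamma(A)$ | $0.523$ | $2/3$ | $3/4$ | $7/8$ |
|---|---|---|---|---|
| optimal guaranteed measure of a convex subset of $A+A+A$ | $0.568\ldots$ | $0.901\ldots$ | $0.978\ldots$ | $0.9997\ldots$ |

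**Theorem 2.** *Let $A$ be compact with $\gamma(A)\ge\Phi(a)$ and $a\ge a_*$, and let $0<\varepsilon<1$. Using at most $(109\,n^2\varepsilon^{-3/2})^n$ points selected from grid cubes and one finite-dimensional concave maximization, one can construct a polytope $C\subset A+A+A$ such that for all $\Lambda\ge1$,*
$$\gamma(\Lambda C)\ge\Phi(3\Lambda a)-\varepsilon,\qquad \gamma\big(\Lambda(C\cap -C)\big)\ge2\Phi(3\Lambda a)-1-2\varepsilon .$$

The points are selected by the same compact optimizations as in [M]. A closed set is handled by first intersecting it with a large ball.

Thus the constant $\Phi^{-1}(3/4)=0.674\ldots$ in Mazhar's main theorem becomes $3\Phi^{-1}(7/8)=3.451\ldots$. The value $\Lambda=1$ is allowed, which answers his question. The new constant is optimal: for $A=\{x_1\le a\}$, every symmetric subset of $\Lambda(A+A+A)$ lies in $\{|x_1|\le3\Lambda a\}$. For fixed accuracy, the bound on the number of facets also drops from $e^{O(n^2)}$ to $e^{O(n\log n)}$.

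Theorem 1 has two further immediate consequences.

* Let $\Lambda_*(\varepsilon)$ be the least $\Lambda\ge1$ such that $\Lambda(A+A+A)$ contains a convex set of measure at least $1-\varepsilon$ whenever $A$ is closed and $\gamma(A)\ge7/8$. It is determined in [M] up to a constant factor. Theorem 1 and the half-space example give
$$\Lambda_*(\varepsilon)=\max\Big\{1,\ \frac{\Phi^{-1}(1-\varepsilon)}{3\,\Phi^{-1}(7/8)}\Big\}.$$
* To pass from a balanced set of measure $3/4$ to a convex set of measure $3/4$, [M] uses six summands and [E] uses four. Three suffice, and three is optimal by Talagrand's example.

Half-spaces of measure below $1/2$ never yield a sum of measure $1/2$. The next theorem reaches this barrier with a number of summands that does not depend on $\gamma(A)$.

**Theorem 3.** *There is a universal constant $\lambda_0\ge3$ such that statements 1 and 2 of Theorem 1 hold for all $0<a<\infty$, with "$\lambda\ge3$" replaced by "$\lambda\ge\lambda_0$". In particular, if $\gamma(A)=\Phi(a)>1/2$ and $k\ge\lambda_0$, then the $k$-fold sum of $A$ contains a convex set of measure at least $\Phi(ka)$.*

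We do not know whether $\lambda_0=3$ is possible. Only the range $1/2<\gamma(A)<\Phi(a_*)$ is in question.

### Method

We take from [HST] the idea of splitting the Gaussian measure into strongly log-concave pieces by soft-max weights. From [S] we take the use of Caffarelli's theorem and martingale representation to build couplings. The grid comes from [M].

The new step is to replace the union bound in those papers by an argument that loses nothing on half-spaces. We split the Gaussian variance as $\frac19+\frac4{45}+\frac45$. The first part is cut into log-concave pieces. The second smooths these pieces enough that any three can be coupled with constant sum. The third is handled by the Ehrhard–Borell inequality.

## 2. Standard tools

Hessian bounds are meant in the sense of convexity: $\nabla^2V\ge\alpha$ means that $V-\alpha|\cdot|^2/2$ is convex.

**(T1) Ehrhard–Borell inequality** [Eh, B3]. Let $\alpha,\alpha'>0$ satisfy $\alpha+\alpha'\ge1\ge|\alpha-\alpha'|$. For Borel sets $E,F$ of positive measure,
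$$\Phi^{-1}\gamma(\alpha E+\alpha'F)\ge\alpha\,\Phi^{-1}\gamma(E)+\alpha'\,\Phi^{-1}\gamma(F).$$

**(T2) Isoperimetry and shifts.** For $t\ge0$ one has $\Phi^{-1}\gamma(E+t\mathbb B)\ge\Phi^{-1}\gamma(E)+t$ [B1]. If $0<\gamma(E)<1$, the Neyman–Pearson lemma gives $|\Phi^{-1}\gamma(E+y)-\Phi^{-1}\gamma(E)|\le|y|$.

**(T3) Rearrangement.** If $f$ is $L$-Lipschitz, then $f(G)$ has the law of $\theta(\xi)$ for a nondecreasing $L$-Lipschitz function $\theta$. If $f$ is also concave, so is $\theta$. These facts follow from (T2) and (T1), applied to level sets of $f$.

**(T4) Caffarelli's theorem** [C; FGP, Theorem 1]. Let $e^{-U}$ and $e^{-V}$ be probability densities with finite second moments, $\nabla^2U\le\alpha'$ and $\nabla^2V\ge\alpha>0$. Then the Brenier map from $e^{-U}$ to $e^{-V}$ is $\sqrt{\alpha'/\alpha}$-Lipschitz.

**(T5) Covariance bounds.** If $0<\alpha\le\nabla^2V\le\alpha'$, the covariance of $e^{-V}$ lies between $I/\alpha'$ and $I/\alpha$, by the Cramér–Rao and Brascamp–Lieb inequalities [BL]. The latter also shows that reweighting a Gaussian law by a log-concave function does not increase the variance of an affine function.

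## 3. A hull compatible with addition

Fix $\tau\in(0,1)$ and $h>0$, and put $r=\sqrt{1-\tau}$. For a Borel set $A$ with $0<\gamma(A)<1$, define
$$v_A(y)=r\,\Phi^{-1}\big(\mathbb P(y+rG\in A)\big).$$
By (T2), $v_A$ is $1$-Lipschitz. Also
$$\mathbb E\,\Phi\big(v_A(\sqrt\tau\,G)/r\big)=\gamma(A).\tag{1}$$

For $k\ge2$ we have
$$\sum_{j=1}^kv_{A_j}(y_j)>0\quad\Longrightarrow\quad\sum_{j=1}^k y_j\in A_1+\dots+A_k.\tag{2}$$
Indeed, choose compact sets $E_j\subset(A_j-y_j)/r$ with $\sum_j\Phi^{-1}\gamma(E_j)>0$. Iterating (T1) with $\alpha=\alpha'=1$ gives $\gamma(E_1+\dots+E_{k-1})+\gamma(-E_k)>1$. These two sets therefore meet, so $0\in E_1+\dots+E_k$.

Call a probability measure $\rho$ *admissible* if it is the law of $b+\int_0^1H_t\,dB_t$. Here $B$ is a standard Brownian motion in $\mathbb R^n$, and $H$ is a process of symmetric matrices, predictable for the filtration of $B$, with
$$\sqrt{2/5}\;h\,I\preceq H_t\preceq h\,I .$$
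The point $b=b(\rho)$ is the barycenter of $\rho$. Define
$$\mathcal H(A)=\Big\{b(\rho):\ \rho\text{ admissible},\ \int v_A\,d\rho>0\Big\}.$$
Translates of admissible measures are admissible, and $v_A$ is $1$-Lipschitz. Hence
$$x\notin\mathcal H(A),\ \ \rho\text{ admissible}\quad\Longrightarrow\quad\int v_A\,d\rho\le|x-b(\rho)|.\tag{3}$$

**Lemma 4.** *For $k\ge3$, one has $\mathcal H(A_1)+\dots+\mathcal H(A_k)\subset A_1+\dots+A_k$.*

*Proof.* We construct couplings with constant sum, called joint mixes in [WW].

*Gaussian vectors.* Suppose $cI\preceq\Sigma_j\preceq\frac52cI$ for $j=1,\dots,k$, with $c>0$. Put
$$\Sigma=\sum_j\Sigma_j,\qquad D_j=\frac k{k-2}\Big(\Sigma_j-\frac{\Sigma}{k(k-1)}\Big).$$
These matrices are positive semidefinite, since
$$k(k-1)\Sigma_j-\Sigma\succeq\Big(k^2-k-1-\tfrac52(k-1)\Big)cI=(k-3)\big(k-\tfrac12\big)cI .$$
Take independent $X_j\sim N(0,D_j)$ and set $U_j=X_j-\frac1k\sum_lX_l$. Then $\sum_jU_j=0$. Since $\sum_lD_l=\frac k{k-1}\Sigma$,
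$$\operatorname{Cov}U_j=\Big(1-\frac2k\Big)D_j+\frac1{k^2}\sum_lD_l=\Sigma_j .$$

*Discretization.* Let $b_j\in\mathcal H(A_j)$, witnessed by an integrand $H_j$. For $M=2^d$, consider the $\sigma$-field on $(0,1]\times\Omega$ generated by the sets
$$\big(\tfrac qM,\tfrac{q+1}M\big]\times E,\qquad 0\le q<M,\quad E\in\sigma(B_{1/M},\dots,B_{q/M}).$$
These $\sigma$-fields increase with $d$ and generate the predictable $\sigma$-field up to null sets. The conditional expectations of $H_j$ therefore converge to $H_j$ in $L^2$, and they obey the same matrix bounds.

Use Itô's isometry and the Lipschitz property of $v_{A_j}$. For large $M$ we obtain Borel matrix functions $H_{j,q}$ with these bounds such that
$$Z_j=b_j+\sum_{q=0}^{M-1}H_{j,q}(\Delta_{j,0},\dots,\Delta_{j,q-1})\,\Delta_{j,q}$$
satisfies $\mathbb Ev_{A_j}(Z_j)>0$ whenever $\Delta_{j,0},\dots,\Delta_{j,M-1}$ are independent with law $N(0,I/M)$.

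*Coupling.* Construct the $k$ sequences together. At step $q$, given the whole past, apply the first paragraph with $\Sigma_j=H_{j,q}^2/M$, and set $\Delta_{j,q}=H_{j,q}^{-1}U_j$. Conditionally on the past, each $\Delta_{j,q}$ has law $N(0,I/M)$. So each sequence has the required law, while $\sum_jZ_j=\sum_jb_j$ almost surely.

With positive probability, $\sum_jv_{A_j}(Z_j)>0$. Now apply (2). ∎

The next two lemmas supply admissible measures.

**Lemma 5.** *If $h=\sqrt\tau$, then every probability density $e^{-V}$ with $\frac1\tau\le\nabla^2V\le\frac5{2\tau}$ is admissible.*

*Proof.* Let $T$ be the Brenier map from $\gamma$ to $e^{-V}$, and apply (T4) to $T$ and to its inverse. Since $T$ is the gradient of a convex function, $DT$ is almost everywhere symmetric with eigenvalues in $[\sqrt{2\tau/5},\sqrt\tau]$. The Clark–Ocone formula
$$T(B_1)=\mathbb ET(B_1)+\int_0^1\mathbb E[DT(B_1)\mid\mathcal F_t]\,dB_t$$
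gives the required representation. ∎

From now on write $\tau=s+\sigma^2$ with $s,\sigma>0$, and let
$$Y\sim N(0,sI_n),\qquad N\sim N(0,\sigma^2I_n),\qquad N_0\sim N(0,\sigma^2)$$
be independent under $\mathbb P$.

**Lemma 6.** *Let $\pi:\mathbb R^n\to(0,1]$ be log-concave, and let $\psi:\mathbb R\to(0,1]$ satisfy $-r^{-2}\le(\log\psi)''\le0$. Let $W$ be an affine function of $(Y,N,N_0)$ whose gradient in $N$ has norm at most $1$. Under the probability $\mathbb Q\propto\pi(Y)\psi(W)\,\mathbb P$, the vector $Y+N$ has a density $e^{-V}$ with*
$$\tau^{-1}\le\nabla^2V\le\sigma^{-2}+r^{-2}.$$

*Proof.* The density at $z$ is proportional to
$$\iint\pi(y)\,\psi\big(W(y,z-y,n_0)\big)\exp\Big(-\frac{|y|^2}{2s}-\frac{|z-y|^2+n_0^2}{2\sigma^2}\Big)\,dy\,dn_0 .$$
We have
$$\frac{|y|^2}s+\frac{|z-y|^2}{\sigma^2}-\frac{|z|^2}\tau=\frac{\tau}{s\sigma^2}\Big|y-\frac s\tau z\Big|^2 .$$
So after multiplication by $e^{|z|^2/2\tau}$, the integrand is jointly log-concave. Prékopa's theorem on log-concave marginals gives the lower bound.

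After multiplication by $e^{(\sigma^{-2}+r^{-2})|z|^2/2}$ instead, the integrand is log-convex in $z$ for each $(y,n_0)$. Hölder's inequality gives the upper bound. ∎

## 4. The concave program

In Sections 4 and 5 we take
$$s=\frac19,\qquad\sigma^2=\frac4{45},\qquad\tau=\frac15,\qquad r^2=\frac45,\qquad h=\sqrt\tau,\qquad t_*=\frac{\sigma^2\sqrt\tau}{2r^2}.$$
Then
$$\sigma^{-2}+r^{-2}=\frac5{2\tau},\qquad a_*=\frac{\tau^{3/2}}{2r^2}=t_*+\frac{s\sqrt\tau}{2r^2}.\tag{4}$$

Define
$$\Psi(t)=\int_0^te^{-(u_+)^2/2r^2}\,du,\qquad\overline\Psi(t)=\mathbb E\,\Psi(t+\sigma\xi).$$
Both functions are strictly increasing, concave and $1$-Lipschitz, and $\overline\Psi$ is strictly concave. Moreover
$$\Psi''(t)=-\frac{t_+}{r^2}\Psi'(t),\tag{5}$$
and $\psi=\Psi'$ satisfies the hypothesis of Lemma 6.

Given $x_1,\dots,x_m\in\mathbb R^n$ and $p=(p_1,\dots,p_m)\in\mathbb B^m$, put
$$\ell_i(y)=t_*(1-|p_i|)+\langle p_i,x_i-y\rangle,\qquad g_p=\min_i\ell_i,\qquad J(p)=\mathbb E\,\overline\Psi\big(g_p(Y)\big).$$
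The function $J$ is continuous and concave on $\mathbb B^m$.

**Proposition 7.** *Let $\gamma(A)=\Phi(a)$ with $a_*\le a<\infty$, and let $x_1,\dots,x_m\notin\mathcal H(A)$. If $p$ maximizes $J$ on $\mathbb B^m$, then every $p_i$ is nonzero. With $e_i=p_i/|p_i|$, the polyhedron*
$$P=\{y:\langle e_i,y\rangle\le\langle e_i,x_i\rangle\ \text{ for all }i\}$$
*satisfies $\mathbb P(Y\in P)\ge\Phi(a/\sqrt s)$. That is, $\gamma(3P)\ge\Phi(3a)$.*

We will twice use the following fact, which follows from $\mathbb E(W-\mathbb EW)_+=\frac12\mathbb E|W-\mathbb EW|$:
$$\mathbb EW\le0,\quad\operatorname{Var}W\le\tau\quad\Longrightarrow\quad\mathbb EW_+\le\sqrt\tau/2.\tag{6}$$

*Proof.* Write $v=v_A$.

**Step 1: comparison with a half-space.** We claim that
$$\mathbb E\,\Psi\big(v(Y+N)\big)\ge\mathbb E\,\Psi(a+\sqrt\tau\,\xi).\tag{7}$$
This is a case of Borell's rearrangement theorem [B2], and it has a short direct proof.

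By (T3), $v(Y+N)$ has the law of $\theta(\xi)$, with $\theta$ nondecreasing and $\sqrt\tau$-Lipschitz. Put $\theta_0(z)=a+\sqrt\tau z$ and $F(t)=\Phi(t/r)$. By (1),
$$\mathbb EF(\theta(\xi))=\Phi(a)=\mathbb EF(\theta_0(\xi)).$$
So the nonincreasing continuous function $\theta-\theta_0$ has a zero. Let $t_0$ be the common value of $\theta$ and $\theta_0$ there. For every $z$, the number $\theta(z)$ lies between $t_0$ and $\theta_0(z)$.

The ratio $\Psi'/F'$ is nonincreasing. Hence
$$\Theta=\Psi-\frac{\Psi'(t_0)}{F'(t_0)}F$$
is nondecreasing to the left of $t_0$ and nonincreasing to its right. Thus $\Theta\circ\theta\ge\Theta\circ\theta_0$, and taking expectations gives (7).

**Step 2: a lower bound for the program.** We claim that
$$\max J\ge\mathbb E\,\Psi\big(v(Y+N)\big).\tag{8}$$
Fix $\beta>0$. For $p\in\mathbb B^m$ define log-concave weights, which sum to one, and associated barycenters:
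$$\pi_i=\frac{e^{-\beta\ell_i}}{\sum_je^{-\beta\ell_j}},\qquad b_i(p)=\frac{\mathbb E\big[Y\,\pi_i(Y)\,\overline\Psi{}'(\ell_i(Y))\big]}{\mathbb E\big[\pi_i(Y)\,\overline\Psi{}'(\ell_i(Y))\big]} .$$
The maps $b_i$ are continuous. The correspondence
$$p\longmapsto\prod_i\ \operatorname*{arg\,max}_{q\in\mathbb B}\big\{t_*(1-|q|)+\langle q,x_i-b_i(p)\rangle\big\}$$
therefore has closed graph and nonempty compact convex values. By Kakutani's theorem it has a fixed point $p$, and at this point
$$\ell_i(b_i)=\max\{t_*,|x_i-b_i|\}\qquad\text{for all }i.\tag{9}$$

For this $p$ we show that
$$\mathbb E\big[\pi_i(Y)\,\Psi(v(Y+N))\big]\le\mathbb E\big[\pi_i(Y)\,\overline\Psi(\ell_i(Y))\big].\tag{10}$$
Fix $i$ and put $t=\ell_i(b_i)$. By (9), $t\ge t_*$ and $x_i=b_i+te$ for some $e\in\mathbb B$. Set
$$\zeta=\langle e,N\rangle+\sqrt{1-|e|^2}\,N_0,\qquad W=\ell_i(Y)-\zeta,\qquad\mathbb Q\propto\pi_i(Y)\Psi'(W)\,\mathbb P .$$
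Under $\mathbb P$, the variable $\zeta$ is $N(0,\sigma^2)$ and independent of $Y$. So the right side of (10) equals $\mathbb E[\pi_i(Y)\Psi(W)]$. By concavity,
$$\Psi(v(Y+N))\le\Psi(W)+\Psi'(W)\big(v(Y+N)-W\big).$$
It therefore suffices to prove that $\mathbb E_{\mathbb Q}v(Y+N)\le\mathbb E_{\mathbb Q}W$.

By definition, $\mathbb E_{\mathbb Q}Y=b_i$. Gaussian integration by parts in $(N,N_0)$, together with (5), gives
$$\mathbb E_{\mathbb Q}N=\kappa e,\qquad\mathbb E_{\mathbb Q}\zeta=\kappa,\qquad\text{where }\ \kappa=\frac{\sigma^2}{r^2}\,\mathbb E_{\mathbb Q}W_+ .$$
In particular $\mathbb E_{\mathbb Q}W=t-\kappa$. By (T5), $\operatorname{Var}_{\mathbb Q}W\le s+\sigma^2=\tau$. If $t-\kappa$ were negative, (6) would give $\kappa\le t_*\le t$, a contradiction. So $t-\kappa\ge0$.

By Lemmas 5 and 6 and by (4), the $\mathbb Q$-law of $Y+N$ is admissible. Its barycenter is $b_i+\kappa e$. Since $x_i\notin\mathcal H(A)$, (3) yields
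$$\mathbb E_{\mathbb Q}v(Y+N)\le|x_i-b_i-\kappa e|=(t-\kappa)|e|\le t-\kappa=\mathbb E_{\mathbb Q}W .$$
This proves (10).

Finally, $\pi_i\,(\ell_i-g_p)\le(\ell_i-g_p)e^{-\beta(\ell_i-g_p)}\le1/\beta$, and $\overline\Psi$ is $1$-Lipschitz. Summing (10) over $i$ gives
$$\mathbb E\Psi(v(Y+N))\le J(p)+m/\beta\le\max J+m/\beta .$$
Letting $\beta\to\infty$ proves (8).

**Step 3: from the value of the program to Gaussian measure.** Put $z_0=(a-t_*)/\sqrt s$ and
$$f(c)=\mathbb E\,\overline\Psi\big(t_*+c(\xi+z_0)\big).$$
Then $f(\sqrt s)=\mathbb E\Psi(a+\sqrt\tau\xi)$, so (7) and (8) give $\max J\ge f(\sqrt s)$.

We claim that $f$ is strictly increasing on $[0,\sqrt s]$. Since $f$ is strictly concave, it is enough to check that $f'(\sqrt s)\ge0$. Now let $W\sim N(a,\tau)$, let $\mathbb Q\propto\Psi'(W)\mathbb P$, and put $\omega=\mathbb E_{\mathbb Q}W_+$. Integration by parts and (5) give
$$\sqrt s\,f'(\sqrt s)=\mathbb E\Psi'(W)\cdot\Big(a-t_*-\frac{s\omega}{r^2}\Big),\qquad\mathbb E_{\mathbb Q}W=a-\frac{\tau\omega}{r^2}.$$
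If $\omega\le\sqrt\tau/2$, the bracket is at least $a-a_*\ge0$, by (4). If $\omega>\sqrt\tau/2$, then (T5) and (6) give $\mathbb E_{\mathbb Q}W>0$. In that case
$$a-\frac{s\omega}{r^2}>\frac{\sigma^2\omega}{r^2}>t_*,$$
and the bracket is positive. This proves the claim.

Let $p$ maximize $J$. By (T3), $g_p(Y)$ has the law of $\theta(\xi)$, where $\theta$ is concave, nondecreasing and $\sqrt s$-Lipschitz. Suppose that $\theta(-z)\le t_*$ for some $z<z_0$. A supporting line at $-z$ gives $\theta(\xi)\le t_*+c(\xi+z)$ for some $c\in[0,\sqrt s]$.

If $c>0$, then $J(p)<f(c)\le f(\sqrt s)$. If $c=0$, then $J(p)\le f(0)<f(\sqrt s)$. Both are impossible. Hence $\theta>t_*$ on $(-z_0,\infty)$, and
$$\mathbb P\big(g_p(Y)>t_*\big)\ge\Phi(z_0).$$

If some $p_i$ were zero, we would have $g_p\le t_*$ everywhere. So all $p_i$ are nonzero, and
$$\{g_p>t_*\}=\{y:\langle e_i,x_i-y\rangle>t_*\text{ for all }i\}.$$
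Thus $P\supset\{g_p>t_*\}+t_*\mathbb B$. By (T2),
$$\mathbb P(Y\in P)\ge\Phi(z_0+t_*/\sqrt s)=\Phi(a/\sqrt s).\qquad∎$$

## 5. Proofs of Theorems 1 and 2

We use a standard dilation estimate. If $K$ is convex and $u>0$, then
$$\gamma(K)\ge\Phi(u)\quad\Longrightarrow\quad\gamma(\Lambda K)\ge\Phi(\Lambda u)\quad\text{for all }\Lambda\ge1.\tag{11}$$
Indeed, by separation $K$ contains the open ball of radius $u$ about the origin. Now apply (T2) to $\Lambda K=K+(\Lambda-1)K$.

**Proof of Theorem 1.** If $\mathcal H(A)=\mathbb R^n$, take $K_A=\mathbb R^n$. Otherwise choose a sequence $(x_i)$ that is dense in the complement of $\mathcal H(A)$. Apply Proposition 7 to $x_1,\dots,x_m$, obtaining unit vectors $e_i^{(m)}$. Along a diagonal subsequence, $e_i^{(m)}\to e_i$ for every $i$.

The corresponding half-spaces converge in measure. So every finite intersection of the half-spaces $\{y:\langle e_i,y\rangle\le\langle e_i,x_i\rangle\}$ contains $Y$ with probability at least $\Phi(a/\sqrt s)$. The same then holds for the full intersection, and for its interior, which we call $K_A$.

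The open convex set $K_A$ contains no $x_i$, so $K_A\subset\mathcal H(A)$. Statement 2 follows from Lemma 4. Statement 1 holds for $\lambda=s^{-1/2}=3$, and then for larger $\lambda$ by (11).

Finally, write $\sum_jK_{A_j}=\frac1k\sum_jkK_{A_j}$. By (T1) and statement 1,
$$\Phi^{-1}\gamma\Big(\sum_jK_{A_j}\Big)\ge\frac1k\sum_j\Phi^{-1}\gamma(kK_{A_j})\ge\sum_ja_j.\qquad∎$$

**Proof of Theorem 2.** We may assume that $\gamma(A)=\Phi(a)$. Put
$$D=\tfrac13(A+A+A),\qquad R=\sqrt{n/\varepsilon},\qquad\delta=\frac{a_*\varepsilon}{3n},\qquad\vartheta=1-\frac\varepsilon{2n}.$$
The construction is as follows.

1. Divide $[-R,R]^n$ into $\lceil2R\sqrt n/\delta\rceil^n\le(109\,n^2\varepsilon^{-3/2})^n$ closed cubes of diameter at most $\delta$. In each cube, maximize the distance to $D$, and keep a maximizer if this distance is positive. Call the retained points $x_1,\dots,x_m$.
2. Maximize $J$ over $\mathbb B^m$ and form the polyhedron $P$ of Proposition 7. If $m=0$, put $P=\mathbb R^n$.
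3. Output $C=3\big(\vartheta P\cap[-R,R]^n\big)$.

Lemma 4 gives $\mathcal H(A)\subset D$, so Proposition 7 applies and $\gamma(3P)\ge\Phi(3a)$. In particular, each $d_i=\langle e_i,x_i\rangle$ is at least $a$.

Any $y\in[-R,R]^n\setminus D$ is within $\delta$ of some $x_i$. Then $\langle e_i,y\rangle\ge d_i-\delta>\vartheta d_i$, so $y\notin\vartheta P$. Therefore $C\subset A+A+A$.

A change of variables gives $\gamma(\vartheta E)\ge\vartheta^n\gamma(E)$ for every Borel set $E$. With (11) and Markov's inequality, we obtain
$$\gamma(\Lambda C)\ge\vartheta^n\,\Phi(3\Lambda a)-\mathbb P(|G|>3R)\ge\Phi(3\Lambda a)-\frac\varepsilon2-\frac\varepsilon9 .$$
The bound for $C\cap-C$ follows from the union bound. ∎

## 6. All measures above one half

We now prove Theorem 3. In this section $\tau$ is a sufficiently small universal constant, and
$$s=\tau/10,\qquad\sigma^2=9\tau/10,\qquad r^2=1-\tau,\qquad h=1.1\sqrt\tau .$$
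Call a smooth probability density $e^{-V}$ *pinched* if $\frac1\tau\le\nabla^2V\le\frac5{4\tau}$.

We will work with $\Phi(\cdot/r)$ itself in place of $\Psi$. It is not concave, and we compensate by a bounded reweighting.

**Lemma 8.** *If $\rho_0$ is pinched and $w$ is continuous with $1\le w\le1.1$, then the probability measure $\rho\propto w\rho_0$ is admissible.*

*Proof.* Let $\mu$ be the image of $\rho$ under $y\mapsto y/\sqrt\tau$. Define probability measures
$$\mu_{t,x}(dy)\propto\exp\Big(\frac{\langle x,y\rangle}{1-t}-\frac{t|y|^2}{2(1-t)}\Big)\mu(dy).$$
We use the Föllmer process of $\mu$ (see [EM]). It solves
$$dX_t=\frac{b(\mu_{t,X_t})-X_t}{1-t}\,dt+dB_t,\qquad X_0=0,$$
and satisfies $X_1\sim\mu$ and
$$X_1=\mathbb EX_1+\int_0^1\Gamma_t\,dB_t,\qquad\Gamma_t=\frac{\operatorname{Cov}(\mu_{t,X_t})}{1-t}.$$

Without the factor $w$, the potential of $\mu_{t,x}$ has Hessian between $\frac1{1-t}$ and $\frac{5}{4(1-t)}$. The factor $w$ changes the normalized density, and hence every variance, by a factor of at most $1.1$. So (T5) gives
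$$\tfrac8{11}I\preceq\frac{\operatorname{Cov}(\mu_{t,x})}{1-t}\preceq\tfrac{11}{10}I .$$
The middle matrix is the derivative of $x\mapsto b(\mu_{t,x})$. The drift is therefore Lipschitz in $x$ for $t<1$, and $X$ is adapted to $B$. Since $\frac8{11}>1.1\sqrt{2/5}$, the integrand $H=\sqrt\tau\,\Gamma$ has the required bounds. ∎

**Lemma 9.** *The following holds if $\tau$ is below a universal constant. Let $\rho_0$ be pinched, with expectation $\mathbb E_0$. Let $\ell$ be affine and $1$-Lipschitz with $\mathbb E_0\ell\ge-\sqrt\tau$. Let $\phi$ be $2$-Lipschitz with $1.1\,\mathbb E_0\phi_+\le\mathbb E_0\phi_-$. Then*
$$\mathbb E_0\Big[e^{\ell^2/2r^2}\Big(\Phi\Big(\frac{\ell+\phi}r\Big)-\Phi\Big(\frac\ell r\Big)\Big)\Big]\le0 .$$

*Proof.* All $o(1)$ terms below depend only on $\tau$ and tend to zero with it. Up to a positive factor, the expectation equals $I_+-I_-$, where
$$I_\pm=\int_0^\infty e^{-t^2/2r^2}\,\mathbb E_0\big[e^{\mp t\ell/r^2}\,\mathbf 1_{\{\phi_\pm>t\}}\big]\,dt .$$

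We recall a standard coupling. The measure $\rho_0=e^{-V}$ and its normalized tilt by $e^{\langle z,\cdot\rangle}$ can be coupled at distance at most $\tau|z|$ almost surely. To see this, run the Langevin diffusions with drifts $-\nabla V$ and $z-\nabla V$ from the same point and with the same noise. Their distance $u$ satisfies $u'\le|z|-u/\tau$, so it never exceeds $\tau|z|$. Then let time tend to infinity along a subsequence.

Put $\eta=\tau/r^2$. By this coupling, the probability of $\{\phi_\pm>t\}$ under the tilt by $e^{\mp t\ell/r^2}$ lies between $\rho_0(\phi_\pm>(1+2\eta)t)$ and $\rho_0(\phi_\pm>(1-2\eta)t)$.

By (T5), $\ell$ has variance at most $\tau$ under every exponential tilt of $\rho_0$. This and Jensen's inequality give
$$\mathbb E_0e^{-t\ell/r^2}\le e^{(t\sqrt\tau+\eta t^2/2)/r^2},\qquad\mathbb E_0e^{t\ell/r^2}\ge e^{-t\sqrt\tau/r^2}.$$
Put $d=\tau^{1/4}$, and restrict the integral $I_-$ to $t\le2d/(1+2\eta)$. We obtain
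$$I_+\le\frac{e^{\eta/(2-2\eta)}}{1-2\eta}\,\mathbb E_0\phi_+=(1+o(1))\,\mathbb E_0\phi_+,\qquad I_-\ge(1-o(1))\,\mathbb E_0\min(\phi_-,2d).$$

By (T4) and (T3), $\phi$ has the law of $\theta(\xi)$, with $\theta$ nondecreasing and $2\sqrt\tau$-Lipschitz.

Suppose first that $\theta(0)\le-d$. Then $\mathbb E_0\min(\phi_-,2d)\ge d/2$, while $\mathbb E_0\phi_+\le2\sqrt\tau\,\mathbb E\xi_+\le d^2$. Hence $I_+\le I_-$ for small $\tau$.

Suppose instead that $\theta(0)>-d$. For $t\ge d$ we have $\rho_0(\phi_->t)=\Phi(-z)$ with $z\in[0,\infty]$, and
$$\rho_0(\phi_->t+d)\le\Phi\Big(-z-\frac d{2\sqrt\tau}\Big)\le e^{-d^2/8\tau}\,\rho_0(\phi_->t).$$
Integrating over $t\ge d$ gives $\mathbb E_0(\phi_--2d)_+\le o(1)\,\mathbb E_0\phi_-$. Thus, for small $\tau$,
$$I_-\ge(1-o(1))\,\mathbb E_0\phi_-\ge(1.1-o(1))\,\mathbb E_0\phi_+\ge I_+ .\qquad∎$$

**Proof of Theorem 3.** Fix $\tau\le1/10$ for which Lemma 9 holds, and put $\lambda_0=s^{-1/2}$. Let $\gamma(A)=\Phi(a)$ with $0<a<\infty$, write $v=v_A$, and let $x_1,\dots,x_m\notin\mathcal H(A)$. It suffices to find unit vectors $e_i$ whose polyhedron $P$ satisfies $\mathbb P(Y\in P)\ge\Phi(a/\sqrt s)$. Statements 1 and 2 then follow exactly as in Section 5.

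For $p\in\mathbb B^m$ and $\beta>0$, now put
$$\ell_i(y)=\langle p_i,x_i-y\rangle,\qquad\tilde\ell_i=\frac{\ell_i}{\sqrt{r^2+\sigma^2|p_i|^2}},\qquad g_p=\min_i\tilde\ell_i,\qquad\pi_i=\frac{e^{-\beta\tilde\ell_i}}{\sum_je^{-\beta\tilde\ell_j}} .$$
Define measures $\mu_i(E)=\mathbb E[\pi_i(Y)\mathbf 1_E(Y+N)]$. Their sum is $N(0,\tau I)$.

By Lemma 6, the probability measure $\rho_i^0\propto e^{-\ell_i^2/2r^2}\mu_i$ is pinched. Put
$$\phi_i=v-\ell_i,\qquad w_i=1+\tfrac1{10}\min\{1,\beta(\phi_i)_+\},\qquad\rho_i\propto w_i\rho_i^0 .$$
By Lemma 8, $\rho_i$ is admissible. Its barycenter $b_i$ depends continuously on $p$. As before, Kakutani's theorem gives $p$ with $\ell_i(b_i)=|x_i-b_i|$ for all $i$.

For this $p$ we have $\int\ell_i\,d\rho_i\ge0$, and (3) gives $\int\phi_i\,d\rho_i\le0$. We check the hypotheses of Lemma 9 for $\rho_i^0$, $\ell_i$ and $\phi=\phi_i-1/\beta$.

* The means of $\ell_i$ under $\rho_i$ and $\rho_i^0$ differ by at most $|\operatorname{Cov}_{\rho_i^0}(\ell_i,w_i)|\le\sqrt\tau$. Hence $\int\ell_i\,d\rho_i^0\ge-\sqrt\tau$.
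* Pointwise, $1.1\,\phi_+-\phi_-\le\phi_iw_i$, and $\int\phi_iw_i\,d\rho_i^0\le0$.

Lemma 9 therefore gives
$$\int\Phi\Big(\frac{v-1/\beta}r\Big)d\mu_i\le\int\Phi\Big(\frac{\ell_i}r\Big)d\mu_i=\mathbb E\big[\pi_i(Y)\,\Phi(\tilde\ell_i(Y))\big].$$
Sum over $i$. As in Step 2, the sum of the right sides is at most $\mathbb E\Phi(g_p(Y))+m/\beta$. Let $\beta\to\infty$. By (1) and compactness of $\mathbb B^m$, there is $p$ with
$$\mathbb E\,\Phi(g_p(Y))\ge\Phi(a).$$

The function $g_p$ is concave and $(1-s)^{-1/2}$-Lipschitz. By (T3), $g_p(Y)$ has the law of $\theta(\xi)$, with $\theta$ concave, nondecreasing and $\sqrt{s/(1-s)}$-Lipschitz.

Suppose that $\theta(-z)\le0$ for some $0<z<a/\sqrt s$. Then $\theta(\xi)\le c(\xi+z)$ for some $0\le c\le\sqrt{s/(1-s)}$, and
$$\mathbb E\,\Phi(\theta(\xi))\le\Phi\Big(\frac{cz}{\sqrt{1+c^2}}\Big)\le\Phi(\sqrt s\,z)<\Phi(a),$$
a contradiction. Hence $\mathbb P(g_p(Y)>0)\ge\Phi(a/\sqrt s)$. In particular all $p_i$ are nonzero, and $\{g_p>0\}\subset P$ for $e_i=p_i/|p_i|$. ∎
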